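\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}
\title[Balanced metrics and the dHYM equation]{Balanced metrics and $C^{\infty}$-convergence towards deformed Hermitian Yang--Mills metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\FS}{\mathrm{FS}_k}
\newcommand{\Hilb}{\mathrm{Hilb}_k}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\SZ}{({\bf Z})}
\newcommand{\ST}{(\boldsymbol{\Theta})}
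\begin{document}

\begin{abstract}
Constant scalar curvature metrics, Hermitian--Einstein metrics and solutions of the $J$-equation are known to be limits of finite-dimensional balanced objects. We prove such a theorem for the deformed Hermitian Yang--Mills (dHYM) equation. For a line bundle on a projective manifold, with no assumption on the phase or on positivity, every dHYM metric is the $C^\infty$-limit of balanced Fubini--Study metrics, and these have a complete asymptotic expansion. In supercritical phase the balanced metric is unique among all subsolutions. The approximation extends to $Z$-positive $Z$-critical metrics on indecomposable bundles of any rank. We also show that a Bergman iteration converges smoothly to the line bundle mean curvature flow and to the $Z$-critical flow.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $X$ be a connected projective manifold of dimension $n$ and $E$ a holomorphic vector bundle of rank $r$ over $X$. For a hermitian metric $h$ on $E$ we put $R_h:=\frac{i}{2\pi}F_h$, where $F_h$ is the Chern curvature. If $q$ is a hermitian form and $u$ an endomorphism, $qu$ denotes the form $q(u\,\cdot,\cdot)$.

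When $E$ is a line bundle and $\omega$ is a K\"ahler form, the {\it deformed Hermitian Yang--Mills equation} is
\begin{equation}\label{dhym}
\operatorname{Im}\big(e^{-i\hat\theta}(\omega+iR_h)^n\big)=0,
\end{equation}
where $\hat\theta$ is chosen so that $e^{-i\hat\theta}\int_X(\omega+iR_h)^n>0$. In terms of the eigenvalues $\lambda_1,\dots,\lambda_n$ of $R_h$ with respect to $\omega$, it says that the {\it phase}
\[
\Theta(h):=\sum_{j=1}^n\arctan\lambda_j
\]
is constant. The equation comes from string theory \cite{MMMS00} and is mirror to the special Lagrangian equation \cite{LYZ00}. Its solvability is well understood in the {\it supercritical} range $\hat\theta>(n-2)\pi/2$, see \cite{JY17,CJY20,Che21}, and it has an infinite-dimensional moment map interpretation \cite{CY18}. For several other equations with such an interpretation, the solutions are limits of {\it balanced} metrics, which solve a matrix equation \cite{Don01,Wan05,DK19}. The problem of this paper is to find the corresponding finite-dimensional theory for \eqref{dhym}, for its higher rank versions and for the associated flows.

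We fix an ample line bundle $L$ with a metric $h_L$ of positive curvature $\omega_L\in c_1(L)$. It need not be related to $\omega$ or $E$. Put $dv:=\omega_L^n/n!$ and $V:=\int_Xdv$. We study an operator $\cF$ which sends a metric $h$ to an $h$-self-adjoint endomorphism, and the flow
\begin{equation}\label{flow}
\frac{\partial h_t}{\partial t}=-h_t\,\cF(h_t),
\end{equation}
in the following two settings. In both of them $\cF(ch)=\cF(h)$ for constants $c>0$.

\medskip
\noindent{\it The $Z$-critical setting} $\SZ$.
Let $\gamma_j$ $(0\le j\le n)$ be closed real $(n-j,n-j)$-forms, and take
\[
\cF(h)=Z(h):=\frac1{dv}\sum_{j=0}^n\gamma_j\wedge R_h^j.
\]
The number $\int_X\tr Z(h)\,dv$ is independent of $h$, and we assume that it vanishes, as it must if $Z(h)=0$ has a solution. The choice $\gamma_j=\binom nj\operatorname{Im}(e^{-i\hat\theta}i^j)\,\omega^{n-j}$ gives \eqref{dhym} and its higher rank version \cite{CY18}. The $Z$-critical equations of Dervan--McCarthy--Sektnan \cite{DMS24} and the vector bundle Monge--Amp\`ere equation \cite{Pin20} are also of this form. A metric $h$ is {\it $Z$-positive} (cf.\ \cite{DMS24,KS24}) if
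\[
\cP_h(\xi):=\frac{i}{2\pi}\sum_{j=1}^n\ \sum_{p+q=j-1}\gamma_j\wedge\tr\big(\xi\wedge R_h^q\wedge\xi^*\wedge R_h^p\big)>0
\]
for every $x\in X$ and every nonzero $\xi\in\Lambda^{1,0}_x\otimes\operatorname{End}E_x$.

\medskip
\noindent{\it The phase setting} $\ST$.
Here $r=1$ and $\cF(h)=\Theta(h)-\hat\theta$. Then \eqref{flow} is the {\it line bundle mean curvature flow} of Jacob--Yau \cite{JY17}.

\medskip
Let $k$ be so large that $E\otimes L^k$ is globally generated. Let $\cB_k$ be the space of hermitian inner products on $H^0(X,E\otimes L^k)$, and set
\[
N_k:=\dim H^0(X,E\otimes L^k),\qquad \kappa:=N_k/(rV).
\]
For any hermitian form $q$ on $E$, positive or not, put
\[
\Hilb(q)(s,s'):=\int_X(q\otimes h_L^k)(s,s')\,dv .
\]
For $H\in\cB_k$, let $\FS(H)$ be the metric $h$ on $E$ such that $\sum_js_j\otimes s_j^*=\kappa\,\Id$, where $(s_j)$ is $H$-orthonormal and the duals are taken with $h\otimes h_L^k$. We define
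\[
\cT_k(H):=\Hilb\big(h\,(\Id-\cF(h))\big),\qquad h=\FS(H).
\]
In the setting $\SZ$ we call $H$ {\it balanced} if $\cT_k(H)=H$. For the equation \eqref{dhym} on a line bundle this is the matrix equation
\begin{equation}\label{bal}
\int_X\frac{s_j\overline{s_l}}{\sum_m|s_m|^2}\Big(dv-\operatorname{Im}\big(e^{-i\hat\theta}(\omega+i(\omega_{\rm FS}-k\omega_L))^n\big)\Big)=\frac{V}{N_k}\,\delta_{jl},
\end{equation}
where $\omega_{\rm FS}$ is the Fubini--Study form defined by $(s_j)$. Finally, for a step size $\delta>0$ we consider the {\it Bergman iteration}
\begin{equation}\label{iter}
\cS_k:=(1-\delta)\,{\rm id}+\delta\,\cT_k,\qquad H_k^{(m)}:=(\cS_k)^m\big(\Hilb(h_0)\big).
\end{equation}

\subsection{The main results}
We write $h_k\sim\sum_jk^{-j}a_j$ if $\|h_k-\sum_{j\le p}k^{-j}a_j\|_{C^l}=O(k^{-p-1})$ for all $p$ and $l$. As in \cite{CJY20}, a metric on a line bundle is a {\it subsolution} if
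\begin{equation}\label{sub}
\sum_{l\ne j}\arctan\lambda_l>\hat\theta-\frac\pi2\quad\text{on $X$, for every } j .
\end{equation}

\begin{theorem}\label{thmA}
Let $E$ be any line bundle.
\begin{enumerate}[\rm(1)]
\item The dHYM equation \eqref{dhym} has a smooth solution if and only if \eqref{bal} has solutions $H_k$, for all large $k$, such that $\FS(H_k)$ converges in $C^\infty$ to a metric. Given a solution $h_\infty$, they can be chosen with
\[
\FS(H_k)\sim h_\infty+k^{-1}a_1+k^{-2}a_2+\cdots .
\]
\item Suppose that $\Theta(h_\infty)=\hat\theta>(n-2)\pi/2$. Then for all large $k$ the form $H_k$ is, up to scale, the only solution of \eqref{bal} whose Fubini--Study metric is a subsolution.
\end{enumerate}
\end{theorem}

Part (1) is a special case of the next result, which holds in any rank.

\begin{theorem}\label{thmB}
Consider the setting $\SZ$.
\begin{enumerate}[\rm(1)]
\item Let $E$ be indecomposable, and let $h_\infty$ be $Z$-positive with $Z(h_\infty)=0$. There is a $C^2$-neighbourhood $\mathcal V$ of $h_\infty$, independent of $k$, with the following property. For all large $k$ there is a balanced form $H_k$ with $\FS(H_k)\in\mathcal V$, and it is unique up to scale. After rescaling,
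\[
\FS(H_k)\sim h_\infty+k^{-1}a_1+k^{-2}a_2+\cdots .
\]
\item Conversely, if a sequence of balanced forms $H_k$, $k\to\infty$, has $\FS(H_k)$ converging in $C^2$ to a metric $h$, then $Z(h)=0$.
\end{enumerate}
\end{theorem}

The iteration \eqref{iter} approximates the flow \eqref{flow}.

\begin{theorem}\label{thmC}
Let $h_t$ $(t\in I)$ be a smooth solution of \eqref{flow} in the setting $\ST$, or a smooth $Z$-positive solution in the setting $\SZ$. In each case below there is $\tau_0>0$ such that the assertion holds for $\delta=\tau/k$, for every fixed $\tau\in(0,\tau_0]$.
\begin{enumerate}[\rm(1)]
\item Let $I=[0,T]$. For large $k$ the iterates are defined and positive definite as long as $m\delta\le T$. There are smooth families $a_j(t)$ such that, uniformly in $m$,
\[
\FS(H_k^{(m)})\sim h_{m\delta}+k^{-1}a_1(m\delta)+k^{-2}a_2(m\delta)+\cdots .
\]
\item Let $I=[0,\infty)$. Assume that the setting is $\SZ$, that $E$ is indecomposable, and that $h_t$ converges in $C^\infty$ to a $Z$-positive solution $h_\infty$. For large $k$ all iterates are defined and positive definite, and for every $l$
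\[
\sup_{m\ge0}\ \inf_{c>0}\big\|c\,\FS(H_k^{(m)})-h_{m\delta}\big\|_{C^l}=O(k^{-1}).
\]
For each large $k$, the sequence $H_k^{(m)}$ converges up to scale, at a geometric rate, to the balanced form $H_k$ of Theorem \ref{thmB}.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting $\SZ$, balanced forms are the critical points on $\cB_k$ of a sum of two known functionals. The first is Wang's functional
\[
\kappa^{-1}\log\det H-\int_X\log\det\FS(H)\,dv .
\]
The second is the pull-back under $\FS$ of a primitive of the closed one-form $hu\mapsto\int_X\tr(uZ(h))\,dv$. For \eqref{dhym} this primitive is a multiple of the Collins--Yau functional \cite{CY18}. The remark follows from \eqref{fsg} and \eqref{adj} below, and is not used in the proofs.
\end{remark}

The existence and convergence proofs have two parts. First we correct $h_\infty$ or $h_t$ by powers of $k^{-1}$, solving a linear equation at each order, until the discrete equation holds up to an arbitrarily high power of $k^{-1}$. This absorbs the polynomial loss in passing from $\cB_k$ to $C^l$-norms. The technique is due to Donaldson \cite{Don01} for balanced metrics, to Fine \cite{Fin10} for flows and to Takahashi \cite{Tak18} for Bergman iterations. In numerical analysis it goes back to Strang \cite{Str64}.

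Secondly we need stability. Here $\cT_k$ contains second derivatives of the metric, and neither monotonicity nor geodesic convexity is available. We prove instead an energy estimate for the differential of $\cS_k$, uniform in $k$ (Proposition \ref{stab}). Uniqueness comes from an exact inequality between any two balanced forms (Lemma \ref{comp}). In rank one it lets us use convexity along affine paths of curvature forms in place of convexity along geodesics.

\subsection{Relation with other results}
If all $\gamma_j$ vanish, our balanced forms are those of Wang \cite{Wan02,Wan05}, which approximate Hermitian--Einstein metrics up to a conformal change. Balanced approximations are also known for constant scalar curvature metrics \cite{Don01}, for Monge--Amp\`ere equations \cite{Don09,Kel09,Ioo20} and for the $J$-equation \cite{DK19}. The last of these, due to Dervan and Keller, is the closest earlier work, because the $J$-equation is the small radius limit of \eqref{dhym}. On surfaces, \eqref{dhym} reduces to a Monge--Amp\`ere equation \cite{JY17}. To our knowledge no balanced approximation was known for \eqref{dhym} in higher dimension, or for nonlinear $Z$-critical equations in higher rank.

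Among flows, finite-dimensional approximations exist for the Calabi flow \cite{Fin10}, the K\"ahler--Ricci flow \cite{Ber13,Tak18}, Donaldson's heat flow \cite{KS14} and the $J$-flow \cite{DK19}. On the other side of mirror symmetry, Solomon and Yavetz \cite{SY26} map spaces of positive Lagrangians to finite-dimensional spaces in order to study the distance function. They do not approximate special Lagrangians.

We do not derive an algebro-geometric stability condition from the existence of balanced forms, and we claim uniqueness only in the sets stated above. For the line bundle mean curvature flow we treat only finite time intervals.

\section{Estimates}
Constants $C,c$ are independent of $k$, $m$ and $t$. A set of metrics is {\it bounded} if it is bounded in every $C^l$ and uniformly positive. For $h$-self-adjoint endomorphisms we put
\[
(u,v):=\int_X\tr(uv)\,dv,\qquad \|u\|^2:=(u,u),\qquad \|u\|_1^2:=\|u\|^2+\|\nabla u\|_{L^2}^2,
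\]
where $\nabla=\partial_h+\bar\partial$ is the Chern connection. Since $\bar\partial u=(\partial_hu)^*$, we have $|\nabla u|^2=2|\partial_hu|^2$.

\subsection{The linearized operator}
\begin{lemma}\label{parts}
Let $h$ and $hg$ be metrics and $v$ a smooth endomorphism. Then
\begin{multline*}
\int_X\tr\big(v\,(Z(hg)-Z(h))\big)dv\\
=\frac i{2\pi}\sum_{j=1}^n\sum_{p+q=j-1}\int_X\gamma_j\wedge\tr\big(g^{-1}\partial_hg\wedge R_h^q\wedge\bar\partial v\wedge R_{hg}^p\big).
\end{multline*}
\end{lemma}
\begin{proof}
Put $\zeta=g^{-1}\partial_hg$. Then $R_{hg}-R_h=\frac i{2\pi}\bar\partial\zeta$, so
\[
R_{hg}^j-R_h^j=\frac i{2\pi}\sum_{p+q=j-1}R_{hg}^p\wedge\bar\partial\zeta\wedge R_h^q .
\]
The forms $\gamma_j$, $R_h$ and $R_{hg}$ are $\bar\partial$-closed. Apply Stokes' theorem to the $(n,n-1)$-form $\gamma_j\wedge\tr(vR_{hg}^p\wedge\zeta\wedge R_h^q)$, and use the graded cyclicity of the trace.
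\end{proof}

For $h$-self-adjoint $u$ define
\[
K_hu:=\frac d{ds}\Big|_{s=0}(\Id+su)\,\cF\big(h(\Id+su)\big).
\]
This is again $h$-self-adjoint, and $K_h\Id=\cF(h)$ by scale invariance.

\begin{lemma}\label{gard}
Let $\cK$ be a $C^\infty$-compact set of metrics, assumed $Z$-positive in the setting $\SZ$. There are $\eta,a\in(0,1)$ and $C>0$ such that the following holds for all $h$ within $C^3$-distance $\eta$ of $\cK$.
\begin{enumerate}[\rm(1)]
\item $|(K_hu,v)|\le C\|u\|_1\|v\|_1$ and $(K_hu,u)\ge2a\|u\|_1^2-C\|u\|^2$.
\item If $\cK=\{h_\infty\}$ is as in Theorem \ref{thmB} {\rm(1)}, then
\[
(K_hu,u)\ge2a\|u\|_1^2-C\Big(\int_X\tr u\,dv\Big)^2 .
\]
Moreover $K_{h_\infty}$ is bijective on the space of smooth self-adjoint $u$ with $\int_X\tr u\,dv=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $K_h$ has order two and its coefficients are bounded in $C^1$. Integration by parts gives the first inequality. In the setting $\ST$, the second order part of $K_hu$ is $-\frac1{2\pi}\sum_ju_{j\bar j}/(1+\lambda_j^2)$ in a diagonalizing frame. It is uniformly elliptic, so the second inequality also follows by integration by parts. In the setting $\SZ$, differentiating Lemma \ref{parts} gives
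\begin{equation}\label{kform}
(K_hu,u)=\int_X\cP_h(\partial_hu)+\int_X\tr\big(uZ(h)u\big)dv .
\end{equation}
As $Z$-positivity is an open condition, the first term is at least $c\|\nabla u\|_{L^2}^2$. This proves (1).

A parallel self-adjoint endomorphism splits $E$ holomorphically into its eigenbundles. If $E$ is indecomposable, it is therefore a constant scalar. By Rellich's theorem,
\[
\|u\|_1^2\le C\|\nabla u\|_{L^2}^2+C\Big(\int_X\tr u\,dv\Big)^2
\]
at $h_\infty$, and this persists for nearby $h$. Since $Z(h)$ is small near $h_\infty$, \eqref{kform} gives the inequality in (2). Lemma \ref{parts} with $v=\Id$ shows that $\int_X\tr(K_{h_\infty}u)\,dv=0$ for all $u$. Bijectivity now follows from the Lax--Milgram theorem and elliptic regularity.
\end{proof}

\subsection{The $C^0$-estimate}
\subsubsection{Asymptotics of the Bergman endomorphism}
For a metric $f$ on $E$ put $\beta_k(f):=\kappa^{-1}\sum_js_j\otimes s_j^*$, where $(s_j)$ is $\Hilb(f)$-orthonormal and the duals are taken with $f\otimes h_L^k$. Then $\int_X\tr\beta_k(f)\,dv=rV$ and
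\[
\Psi_k(f):=\FS(\Hilb(f))=f\,\beta_k(f)^{-1}.
\]
By Riemann--Roch, $\kappa$ is a monic polynomial of degree $n$ in $k$ for large $k$. We use the following theorem \cite{Cat99,Wan05,DLM06}, see \cite[Theorem 4.1.1]{MM07}.

\begin{proposition}\label{berg}
We have $\beta_k(f)\sim\Id+\sum_{j\ge1}k^{-j}b_j(f)$, where each $b_j(f)$ is a smooth function of a finite jet of $f$. The remainder estimates are uniform when $f$ ranges over a bounded set.
\end{proposition}

Define the hermitian form
\[
Q_k(f):=\Psi_k(f)\big(\Id-\cF(\Psi_k(f))\big)-f .
\]
Because $\Hilb$ is linear,
\begin{equation}\label{conj}
\cS_k(\Hilb(f))=\Hilb\big(f+\delta Q_k(f)\big).
\end{equation}
Proposition \ref{berg} gives, uniformly on bounded sets,
\begin{equation}\label{qexp}
Q_k(f)\sim\sum_{j\ge0}k^{-j}Q^{(j)}(f),\qquad Q^{(0)}(f)=-f\cF(f),
\end{equation}
with smooth nonlinear differential operators $Q^{(j)}$. The derivative of $Q^{(0)}$ at $h$ is $hu\mapsto-hK_hu$. In the setting $\SZ$ we also have the exact identity
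\begin{equation}\label{qtr}
\int_X\tr\big(\Psi_k(f)^{-1}Q_k(f)\big)dv=rV-\int_X\tr\beta_k(f)\,dv=0 .
\end{equation}

\subsubsection{Approximate solutions of every order}
\begin{lemma}\label{apps}
Let $h_\infty$ be as in Theorem \ref{thmB} {\rm(1)}. There are smooth hermitian forms $q_1,q_2,\dots$ such that $f_p:=h_\infty+\sum_{j=1}^pk^{-j}q_j$ satisfies $Q_k(f_p)=O(k^{-p-1})$ in $C^0$ for every $p\ge0$.
\end{lemma}
\begin{proof}
The case $p=0$ follows from \eqref{qexp}. Suppose that $q_1,\dots,q_{p-1}$ have been found. By \eqref{qexp} and Taylor's formula,
\[
Q_k(f_{p-1})=k^{-p}h_\infty\sigma+O(k^{-p-1})
\]
with a smooth self-adjoint $\sigma$. By \eqref{qtr}, $\int_X\tr\sigma\,dv=0$. Lemma \ref{gard} (2) gives $u$ with $K_{h_\infty}u=\sigma$. Adding $k^{-p}h_\infty u$ to $f_{p-1}$ changes $Q_k$ by $-k^{-p}h_\infty\sigma+O(k^{-p-1})$. So we take $q_p=h_\infty u$.
\end{proof}

\begin{lemma}\label{appf}
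Let $h_t$ be as in Theorem \ref{thmC} {\rm(1)} or {\rm(2)}, and let $\delta=\tau/k$ with $\tau$ fixed. There are hermitian forms $q_j(t)$ with $q_j(0)=0$ and real numbers $\nu_j(t)$, smooth and bounded with all derivatives on $X\times I$, with the following property. For every $p$, the sums
\[
f(t):=h_t+\sum_{j=1}^pk^{-j}q_j(t),\qquad \nu(t):=\sum_{j=1}^pk^{-j}\nu_j(t)
\]
satisfy
\begin{equation}\label{cons}
f(t+\delta)=(1+\delta\nu(t))\big(f(t)+\delta Q_k(f(t))\big)+O(\delta k^{-p-1})
\end{equation}
in $C^0$, uniformly for $t,t+\delta\in I$. If $I=[0,T]$, we can take all $\nu_j=0$.
\end{lemma}
\begin{proof}
Divide \eqref{cons} by $\delta$ and expand in powers of $k^{-1}$, using \eqref{qexp} and Taylor's formula in $t$ and in $f$. The term of order zero is \eqref{flow}. Write $q_j=h_tu$. The term of order $k^{-j}$ vanishes exactly when
\begin{equation}\label{lin}
\partial_tu=\cF(h_t)u-K_{h_t}u+\nu_j\Id+\sigma_j .
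\end{equation}
Here $\sigma_j$ is a smooth function of finitely many space and time derivatives of $h_t$ and of $q_i,\nu_i$ with $i<j$. For the hermitian form $q_j$ this is a linear system with smooth coefficients, and it is strongly parabolic by Lemma \ref{gard} (1). So with $\nu_j=0$ it has a unique smooth solution $\tilde u$ on $I$ with $\tilde u(0)=0$. This proves the lemma for $I=[0,T]$.

Let $I=[0,\infty)$. All derivatives of $h_t$ are bounded, and by induction so are those of $\sigma_j$. Put
\[
b(t):=\frac1{rV}\int_X\tr\tilde u\,dv,\qquad u:=\tilde u-b\,\Id,\qquad\nu_j:=-b'.
\]
Since $K_h\Id=\cF(h)$, the pair $(u,\nu_j)$ solves \eqref{lin}, and $\int_X\tr u\,dv=0$. For large $t$, Lemma \ref{gard} (2) applies to $h_t$ and $\sup_X\|Z(h_t)\|_\op\le a$. Hence
\[
\frac12\frac d{dt}\|u\|^2=\int_X\tr(u\,\partial_tu)\,dv\le-a\|u\|^2+C\|u\|,
\]
so $\|u\|$ is bounded.

For each $s\ge0$, the endomorphism $\tilde u-b(s)\Id$ solves \eqref{lin} with $\nu_j=0$, and it equals $u(s)$ at time $s$. By parabolic regularity it is bounded with all derivatives on $X\times[s+1,s+2]$, uniformly in $s$. Therefore $u$ and $b'$ are bounded with all derivatives. This completes the induction and makes the Taylor remainders uniform in $t$.
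\end{proof}

\subsection{Toeplitz operators and covariant symbols}
Fix $H\in\cB_k$ and let $h=\FS(H)$. Let $e=e(x)$ be the evaluation map from $H^0(X,E\otimes L^k)$ to the fibre at $x$, and $e^*$ its adjoint for $H$ and $h\otimes h_L^k$. By definition $ee^*=\kappa\,\Id$, so $\iota:=\kappa^{-1/2}e^*$ is an isometric embedding. For an $H$-self-adjoint operator $B$ and an $h$-self-adjoint endomorphism $w$, put
\[
P_H(B):=\iota^*B\iota,\qquad T_H(w):=\int_Xe^*we\,dv .
\]
These maps do not change when $H$ is rescaled.

The adjoint of $e$ for $HG$ and $hg\otimes h_L^k$ is $G^{-1}e^*g$. This gives the first of the two formulas
\begin{equation}\label{fsg}
\FS(HG)=h\,P_H(G^{-1})^{-1},\qquad \Hilb(hw)=H\,T_H(w),
\end{equation}
and the second is immediate. We use the inner product $\langle B,B'\rangle_k:=\kappa^{-1}\tr(BB')$ and its norm $|\cdot|_k$. Then $|\Id|_k^2=rV$, $P_H(\Id)=\Id$, and
\begin{equation}\label{adj}
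\langle T_H(w),B\rangle_k=(w,P_H(B)).
\end{equation}

\begin{lemma}\label{bern}
Suppose that $h$ stays in a $C^2$-bounded, uniformly positive set and that $\|T_H(\Id)-\Id\|_\op\le\eta\le1$. Then $u=P_H(B)$ satisfies
\[
\|u\|^2\le(1+\eta)|B|_k^2,\qquad\|u\|_1^2\le Ck\,|B|_k^2 .
\]
If $\tr B=0$, then also $\big|\int_X\tr u\,dv\big|\le\eta\sqrt{rV}\,|B|_k$.
\end{lemma}
\begin{proof}
Pointwise we have $\tr u^2\le\|B\iota\|_{\rm HS}^2=\tr P_H(B^2)$. By \eqref{adj},
\[
\int_X\tr P_H(B^2)\,dv=\langle T_H(\Id),B^2\rangle_k\le(1+\eta)|B|_k^2 .
\]
This proves the first inequality.

The map $e$ is holomorphic, so differentiating $ee^*=\kappa\,\Id$ gives $(\nabla^{1,0}e)e^*=0$. Applying $\bar\partial$ gives
\[
(\nabla_\xi e)(\nabla_\xi e)^*=\kappa\,F_{h\otimes h_L^k}(\xi,\bar\xi)
\]
for vectors $\xi$ of type $(1,0)$. Hence $\|\nabla_\xi e\|_\op^2\le C\kappa k|\xi|^2$. Since $\nabla_\xi u=\kappa^{-1/2}(\nabla_\xi e)B\iota$, we get $|\partial_hu|^2\le Ck\tr P_H(B^2)$. This proves the second inequality.

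Finally, if $\tr B=0$, then $\int_X\tr u\,dv=\langle T_H(\Id)-\Id,B\rangle_k$.
\end{proof}

\subsection{The distance on $\cB_k$ and bounded geometry}
We give the tangent vector $HB$ at $H\in\cB_k$ the length $|B|_k$. This makes $\cB_k$ a complete, simply connected manifold of nonpositive curvature, with distance $d_k(H,He^B)=|B|_k$. The quotient $\overline{\cB}_k:=\cB_k/\mathbb R_{>0}$ is isometric to each level set of the determinant, and we denote its distance by $\bar d_k$. In both spaces, balls are geodesically convex.

The map $\Hilb$ preserves order and $|\Id|_k^2=rV$. Therefore
\begin{equation}\label{lip}
e^{-\varepsilon}f\le f'\le e^\varepsilon f\quad\Longrightarrow\quad d_k\big(\Hilb(f),\Hilb(f')\big)\le\varepsilon\sqrt{rV}.
\end{equation}
In the other direction we lose a power of $k$.

\begin{lemma}\label{inv}
Fix $l\ge0$ and let $f$ range over a bounded set. If $k$ is large and $d:=d_k(H,\Hilb(f))\le k^{-3n-l-1}$, then
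\[
\|\FS(H)-\Psi_k(f)\|_{C^l}\le Ck^{3n+l}d,\qquad\|T_H(\Id)-\Id\|_\op\le Ck^{-1}.
\]
\end{lemma}
\begin{proof}
Let $\hat H=\Hilb(f)$, and let $(s_i)$ be $\hat H$-orthonormal. Near $x\in X$ choose a holomorphic frame of $L$ of squared length $e^{-\varphi}$, where $\varphi(x)=0$ and the derivatives of $\varphi$ are bounded independently of $x$. On the coordinate ball of radius $1/k$ about $x$, the function $k\varphi$ is bounded. By the Cauchy estimates on this ball, the $j$-th derivatives at $x$ of the components of $s_i$ are $O(k^{n+j})$. The $j$-th derivatives of $e^{-k\varphi}$ at $x$ are $O(k^j)$.

The metrics $\Psi_k(f)$ form a bounded set, so $\|s_i\otimes s_{i'}^*\|_{C^l}\le Ck^{2n+l}$. Since $P_{\hat H}(B)=\kappa^{-1}\sum B_{ii'}\,s_i\otimes s_{i'}^*$ and $\sum|B_{ii'}|\le N_k\|B\|_{\rm HS}$, we obtain
\[
\|P_{\hat H}(B)\|_{C^l}\le Ck^{2n+l}\|B\|_{\rm HS}.
\]

Now write $H=\hat He^B$. Then $\|B\|_{\rm HS}=\kappa^{1/2}d\le Ck^nd$, so
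\[
\|P_{\hat H}(e^{-B})-\Id\|_{C^l}\le Ck^{3n+l}d\le Ck^{-1}.
\]
The first assertion follows from \eqref{fsg}. In particular $\FS(H)=f+O(k^{-1})$. So $H\,T_H(\Id)=\Hilb(\FS(H))$ lies between $(1\pm Ck^{-1})\hat H$. The same is true of $H$, and the second assertion follows.
\end{proof}

\subsection{The operator norm of $d\cS_k$}
The map $\cS_k$ commutes with rescaling. It therefore descends to $\overline{\cB}_k$ wherever its values are positive definite.

\begin{proposition}\label{stab}
Let $\cK$ be as in Lemma \ref{gard}. There are $\eta,\tau_0,C,c>0$, independent of $k$, with the following property. Suppose that $0<\delta\le\tau_0/k$, that $\FS(H)$ is within $C^3$-distance $\eta$ of $\cK$, and that $\|T_H(\Id)-\Id\|_\op\le\eta$. Then $\cS_k(H)\in\cB_k$, and:
\begin{enumerate}[\rm(1)]
\item the differential of $\cS_k$ at $H$ has norm at most $1+C\delta$, both on $\cB_k$ and on $\overline{\cB}_k$;
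\item if $\cK=\{h_\infty\}$ is as in Theorem \ref{thmB} {\rm(1)}, the differential on $\overline{\cB}_k$ has norm at most $1-c\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $h=\FS(H)$, $P=P_H$, $T=T_H$ and $u=P(B)$. By \eqref{fsg},
\[
\cT_k(HG)=H\,T\big(g-g\cF(hg)\big),\qquad g=P(G^{-1})^{-1}.
\]
For $G=\Id+sB$ we have $g=\Id+su+O(s^2)$. Therefore
\[
\cS_k(H)=H(\Id-\delta\Phi),\qquad d\cS_k(HB)=H(B-\delta MB),
\]
where
\[
\Phi:=\Id-T(\Id)+T(\cF(h)),\qquad MB:=B-T(u)+T(K_hu).
\]
Since $T$ preserves order,
\begin{equation}\label{phi}
\|\Phi\|_\op\le\eta+2\sup_X\|\cF(h)\|_\op .
\end{equation}
So $\cS_k(H)$ is positive definite for small $\tau_0$, and the length of $d\cS_k(HB)$ at the point $\cS_k(H)$ is at most
\begin{equation}\label{len}
(1-\delta\|\Phi\|_\op)^{-1}\,|B-\delta MB|_k .
\end{equation}

By \eqref{adj}, for every self-adjoint $B'$ we have
\[
\langle MB,B'\rangle_k=\langle B,B'\rangle_k-(u,P(B'))+(K_hu,P(B')).
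\]
Lemma \ref{gard} (1) and Lemma \ref{bern} bound the right hand side by $C\big(|B|_k+\sqrt k\,\|u\|_1\big)|B'|_k$. Hence
\begin{equation}\label{msq}
|MB|_k^2\le C|B|_k^2+Ck\|u\|_1^2 .
\end{equation}
Taking $B'=B$ gives
\begin{equation}\label{mbb}
\langle MB,B\rangle_k=|B|_k^2-\|u\|^2+(K_hu,u)\ge2a\|u\|_1^2-C|B|_k^2 .
\end{equation}
Consequently
\[
|B-\delta MB|_k^2\le(1+C\delta)|B|_k^2-\delta\,(4a-C\delta k)\,\|u\|_1^2 .
\]
For small $\tau_0$ the last term can be dropped. With \eqref{len} this proves (1) on $\cB_k$. Tangent vectors to $\overline{\cB}_k$ are represented isometrically by trace-free $B$, and the projection does not increase lengths. So (1) also holds on $\overline{\cB}_k$.

For (2), let $\tr B=0$. By the identity in \eqref{mbb}, Lemma \ref{gard} (2) and Lemma \ref{bern},
\begin{align*}
\langle MB,B\rangle_k&\ge|B|_k^2-(1-a)\|u\|^2+a\|u\|_1^2-C\eta^2|B|_k^2\\
&\ge(a-\eta-C\eta^2)|B|_k^2+a\|u\|_1^2 .
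\end{align*}
We decrease $\eta$, keeping $a$ and $C$ fixed, until $a-\eta-C\eta^2\ge a/2$. Since $Z(h_\infty)=0$, by \eqref{phi} we can also arrange that $\|\Phi\|_\op\le a/8$. For small $\tau_0$, \eqref{msq} now gives
\[
|B-\delta MB|_k^2\le(1-a\delta/2)|B|_k^2 .
\]
So \eqref{len} is at most $(1-a\delta/4)(1-a\delta/8)^{-1}|B|_k\le(1-a\delta/8)|B|_k$.
\end{proof}

\begin{remark}\label{balls}
Let $f$ range over a bounded set and stay within $C^3$-distance $\eta/2$ of $\cK$. By Lemma \ref{inv} with $l=3$, for large $k$ the hypotheses on $H$ in Proposition \ref{stab} hold on the ball of radius $k^{-3n-4}$ about $\Hilb(f)$. By convexity, the bounds of the proposition are Lipschitz constants for $\cS_k$ on this ball and on its image in $\overline{\cB}_k$.
\end{remark}

\subsection{Comparison of two balanced forms}
\begin{lemma}\label{comp}
In the setting $\SZ$, let $H$ and $HG$ be balanced, with Fubini--Study metrics $h$ and $hg$. If $Z(h)\le\Id$, then
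\[
\int_X\tr\big(g\,(Z(hg)-Z(h))\big)dv\le0 .
\]
If $g$ is a constant scalar, then $G$ is the same scalar.
\end{lemma}
\begin{proof}
By \eqref{fsg} we have $g=P_H(G^{-1})^{-1}$. Put $Y:=G^{1/2}\iota-G^{-1/2}\iota g$. Then $P_H(G)-g=Y^*Y\ge0$, which is Choi's inequality \cite{Cho74}.

Put $w=\Id-Z(h)\ge0$ and $w'=\Id-Z(hg)$. The two balanced conditions read
\[
T_H(w)=\Id,\qquad T_H(gw')=G .
\]
We compute $\langle G,\Id\rangle_k$ in two ways, using \eqref{adj}:
\[
\int_X\tr(gw')\,dv=\langle G,\Id\rangle_k=\langle T_H(w),G\rangle_k=(w,P_H(G))\ge\int_X\tr(gw)\,dv .
\]
This is the stated inequality. If $g=b\,\Id$ with $b$ constant, then $w'=w$ and $G=bT_H(w)=b\,\Id$.
\end{proof}

\section{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{thmB}]
{\it Uniqueness.} Let $h$ and $hg$ lie in a small $C^2$-neighbourhood $\mathcal V$ of $h_\infty$. Then $Z(h)\le\Id$. Apply Lemma \ref{parts} with $v=g$. The real part of the integrand on the right is a real quadratic form in $\partial_hg$, and its coefficients are uniformly close to those of $\cP_{h_\infty}$. Hence
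\[
\int_X\tr\big(g\,(Z(hg)-Z(h))\big)dv\ge c\,\|\partial_hg\|_{L^2}^2 .
\]
If both metrics come from balanced forms, Lemma \ref{comp} shows that $g$ is parallel. As $E$ is indecomposable, $g$ is a constant scalar. By the same lemma the two forms are proportional.

\medskip
\noindent{\it Existence.} Apply Proposition \ref{stab} with $\cK=\{h_\infty\}$, and take $\delta=\tau_0/k$. Fix $p\ge3n+4$, and let $\hat H=\Hilb(f_p)$ with $f_p$ from Lemma \ref{apps}. By \eqref{conj} and \eqref{lip},
\[
\bar d_k(\cS_k(\hat H),\hat H)\le C\delta k^{-p-1}.
\]
By Remark \ref{balls}, $\cS_k$ is $(1-c\delta)$-Lipschitz on the closed ball of radius $k^{-p}$ about $\hat H$ in $\overline{\cB}_k$. For large $k$ we have
\[
(1-c\delta)k^{-p}+C\delta k^{-p-1}\le k^{-p},
\]
so this ball is mapped into itself. It therefore contains a fixed point. We represent it by $H_k$ with $d_k(H_k,\hat H)\le k^{-p}$.

Then $\cT_k(H_k)=bH_k$ for some real $b$, that is, $T_{H_k}(\Id-Z(h))=b\,\Id$ with $h=\FS(H_k)$. Pairing with $\Id$ and using \eqref{adj} gives
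\[
b\,rV=rV-\int_X\tr Z(h)\,dv=rV .
\]
So $b=1$ and $H_k$ is balanced.

\medskip
\noindent{\it Expansion.} For $p\ge3n+l+4$, Lemma \ref{inv} gives
\[
\FS(H_k)=\Psi_k(f_p)+O(k^{3n+l-p})\quad\text{in }C^l .
\]
In particular $\FS(H_k)\in\mathcal V$ for large $k$. By uniqueness, the forms obtained from two values of $p$ are proportional for large $k$. We fix the scale by requiring $\int_X\tr(h_\infty^{-1}\FS(H_k))\,dv=rV$. By Proposition \ref{berg}, $\Psi_k(f_p)$ has a complete expansion with leading term $h_\infty$, and so does its normalization. Since $p$ is arbitrary, (1) follows.

\medskip
\noindent{\it The converse.} Put $h_k=\FS(H_k)$ and $w_k=h_k(\Id-Z(h_k))$. Then $H_k=\Hilb(w_k)$, and $w_k$ converges uniformly to $w:=h(\Id-Z(h))$. The map $\FS$ preserves order, because $\FS(H)\otimes h_L^k$ is $\kappa$ times the quotient metric induced by $H$.

Let $f$ be any smooth metric with $f>w$. For large $k$ we have $H_k\le\Hilb(f)$, hence $h_k\le\Psi_k(f)$. By Proposition \ref{berg}, $h\le f$.

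We claim that $w\ge h$. Otherwise $w(v,v)<h(v,v)$ for some vector $v$ in some fibre. Choose a positive form on that fibre whose value on $v$ lies strictly between $\max\{w(v,v),0\}$ and $h(v,v)$, and which is a very large multiple of $h$ on the orthogonal complement of $v$. It is larger than $w$. A partition of unity extends it to a smooth metric $f>w$, and this contradicts $h\le f$.

Thus $Z(h)\le0$. Since $\int_X\tr Z(h)\,dv=0$, we conclude that $Z(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For the equation \eqref{dhym} on a line bundle,
\[
\cP_h(\xi)=\frac{n}{2\pi}\,i\,\xi\wedge\bar\xi\wedge\operatorname{Re}\big(e^{-i\hat\theta}(\omega+iR_h)^{n-1}\big).
\]
So $h$ is $Z$-positive exactly when
\begin{equation}\label{zpos}
\operatorname{Re}\Big(e^{-i\hat\theta}\prod_{l\ne j}(1+i\lambda_l)\Big)>0\quad\text{for every }j.
\end{equation}
At a solution, the function $\rho:=e^{-i\hat\theta}\prod_l(1+i\lambda_l)$ is real and nowhere zero. It is positive by the choice of $\hat\theta$. The left side of \eqref{zpos} is then $\rho/(1+\lambda_j^2)>0$. So every solution is $Z$-positive, and (1) follows from Theorem \ref{thmB}.

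Now let $\hat\theta>(n-2)\pi/2$. For a subsolution,
\[
-\frac\pi2<\sum_{l\ne j}\arctan\lambda_l-\hat\theta\le\frac{(n-1)\pi}2-\hat\theta<\frac\pi2,
\]
so \eqref{zpos} holds.

Next we check that \eqref{sub} is a convex condition on $R_h$. By a lemma of Yuan \cite{Yua06} (see also \cite{CJY20}), the set $\{\lambda\in\mathbb R^m:\sum_l\arctan\lambda_l>\sigma\}$ is convex when $\sigma\ge(m-2)\pi/2$. We apply this with $m=n-1$ and $\sigma=\hat\theta-\pi/2$. It shows that \eqref{sub} defines a convex symmetric subset of $\mathbb R^n$. The eigenvalue vector of a convex combination of hermitian matrices is majorized by the same combination of their ordered eigenvalue vectors, so it lies in the convex hull of the permutations of that combination. Hence the hermitian matrices with eigenvalues in this subset form a convex set.

The solution $h_\infty$ is a subsolution. So for large $k$, the metric $h=\FS(H_k)$ is a subsolution with $Z(h)\le1$. Let $H_kG$ be another balanced form whose metric $hg$ is a subsolution. The metrics $hg^s$ $(0\le s\le1)$ have curvature $(1-s)R_h+sR_{hg}$. They are therefore subsolutions, hence $Z$-positive. Since
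\[
\sum_{p+q=j-1}R_h^q\wedge R_{hg}^p=j\int_0^1R_{hg^s}^{\,j-1}\,ds,
\]
Lemma \ref{comp} and Lemma \ref{parts} give
\[
0\ge\int_Xg\,(Z(hg)-Z(h))\,dv=\int_0^1\!\!\int_Xg^{-1}\,\cP_{hg^s}(\partial g)\,ds .
\]
Thus $g$ is constant, and $G$ is scalar by Lemma \ref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Take $\tau_0$ from Proposition \ref{stab} with $\cK=\{h_t:0\le t\le T\}$. Fix $p\ge3n+l+4$. Let $f(t)$ be given by Lemma \ref{appf} with $\nu=0$, and put $\hat H(t):=\Hilb(f(t))$. By \eqref{conj}, \eqref{cons} and \eqref{lip},
\begin{equation}\label{step}
d_k\big(\cS_k(\hat H(t)),\hat H(t+\delta)\big)\le C\delta k^{-p-1}.
\end{equation}
Put $\varepsilon_m:=d_k(H_k^{(m)},\hat H(m\delta))$, so that $\varepsilon_0=0$. As long as $\varepsilon_m\le k^{-3n-4}$ and $(m+1)\delta\le T$, Remark \ref{balls} shows that $H_k^{(m+1)}\in\cB_k$ and
\[
\varepsilon_{m+1}\le(1+C\delta)\varepsilon_m+C\delta k^{-p-1}.
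\]
For large $k$, induction on $m$ gives $\varepsilon_m\le CTe^{CT}k^{-p-1}\le k^{-p}$ whenever $m\delta\le T$. By Lemma \ref{inv},
\[
\FS(H_k^{(m)})=\Psi_k(f(m\delta))+O(k^{3n+l-p})\quad\text{in }C^l .
\]
We expand $\Psi_k(f(t))$ by Proposition \ref{berg}. The coefficient of $k^{-j}$ is smooth in $t$ and does not depend on $p\ge j$. Since $p$ is arbitrary, this proves (1).

\medskip
(2) Let $\eta$ be the constant of Proposition \ref{stab} for $\{h_\infty\}$. We decrease it so that the closed $C^3$-ball of radius $\eta$ about $h_\infty$ lies in $\mathcal V$. Choose $T_0$ with $\|h_t-h_\infty\|_{C^3}\le\eta/4$ for $t\ge T_0$. Take $\tau_0\le1$ small enough for both sets $\{h_\infty\}$ and $\{h_t:0\le t\le T_0+1\}$.

Fix $p\ge3n+l+4$, and define $\hat H(t)$ from Lemma \ref{appf} with $I=[0,\infty)$. The factor $1+\delta\nu$ in \eqref{cons} is a scalar. So \eqref{step} holds for all $t\ge0$ with $\bar d_k$ in place of $d_k$.

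Let $D(t)\subset\overline{\cB}_k$ be the closed ball of radius $k^{-p}$ about $\hat H(t)$. The induction in (1) shows that $H_k^{(m)}\in D(m\delta)$ for $m\delta\le T_0+1$. For $t\ge T_0$ and large $k$, the map $\cS_k$ is $(1-c\delta)$-Lipschitz on $D(t)$ by Remark \ref{balls}. Together with \eqref{step} this gives
\[
\cS_k(D(t))\subset D(t+\delta)\qquad(t\ge T_0).
\]
Hence $H_k^{(m)}\in D(m\delta)$ for every $m$. Lemma \ref{inv} and the bound $\Psi_k(f(t))=h_t+O(k^{-1})$, which is uniform in $t$, give the stated estimate.

The tube $\mathcal W:=\bigcup_{t\ge T_0}D(t)$ is invariant under $\cS_k$, and any two of its points are joined by a piecewise smooth path in $\mathcal W$. By Proposition \ref{stab} (2), $\cS_k$ multiplies the length of such a path by at most $1-c\delta$. Choose $m_0$ with $m_0\delta\ge T_0$, and iterate a path in $\mathcal W$ from $H_k^{(m_0)}$ to $H_k^{(m_0+1)}$. We obtain
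\[
\bar d_k\big(H_k^{(m)},H_k^{(m+1)}\big)\le C_k(1-c\delta)^m,
\]
where $C_k$ may depend on $k$.

So the iterates converge geometrically in $\overline{\cB}_k$ to a fixed point of $\cS_k$. As in the proof of Theorem \ref{thmB}, this fixed point is represented by a balanced form. After rescaling, its Fubini--Study metric is within $C^3$-distance $\eta$ of $h_\infty$, and so lies in $\mathcal V$. By uniqueness the fixed point is the class of $H_k$.
\end{proof}

\end{document}
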